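\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\GG}{\mathbf G}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Optimal nonresonance conditions and smooth dependence\\
for time-periodic solutions to quasilinear hyperbolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The first part characterizes the operators
$z\mapsto\sum_j(p_jz_j+q_j\,z_j\circ\sigma_j)$ on continuous periodic functions which stay uniformly
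invertible when the shifts $\sigma_j$ are perturbed.

The second part treats quasilinear, nonautonomous, strictly hyperbolic systems in one space dimension
with nonlinear boundary conditions, as well as quasilinear wave equations. We show that a nondegenerate
time-periodic classical solution of any size continues to a locally unique branch, of class $C^k$ in time,
space and the parameter, if $k+1$ nonresonance conditions hold. These conditions are also necessary for the
linearized problem to be stably well posed in $C^0,\dots,C^k$. For semilinear systems with time-independent
speeds, a single weaker condition and nondegeneracy are together necessary and sufficient for stable
$C^\infty$ continuation. In the quasilinear case $C^\infty$ continuation is false.
\end{abstract}

\section{Introduction}

We study $2\pi$-periodic in $t$ solutions $u=(u_1,\dots,u_n)$ to first-order systems
\begin{equation}\label{sys}
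\pa_xu+\A(t,x,\la,u)\pa_tu+b(t,x,\la,u)=0,\quad x\in(0,1),
\end{equation}
with $n$ boundary conditions
\begin{equation}\label{bc}
h(t,\la,u(t,0),u(t,1))=0.
\end{equation}
Every system $\pa_tu+\tilde\A\pa_xu+\tilde b=0$ with nonzero characteristic speeds takes the form
\eqref{sys} after multiplication by $\tilde\A^{-1}$. We also study periodic solutions to
\begin{equation}\label{wave}
\begin{gathered}
\pa_t^2u-a(t,x,\la,u,\pa_tu,\pa_xu)^2\pa_x^2u+b(t,x,\la,u,\pa_tu,\pa_xu)=0,\\
u(t,0)=\pa_xu(t,1)=0.
\end{gathered}
\end{equation}
Let $u_0$ be a classical solution for $\la=0$, not necessarily small. The question is whether $u_0$
continues to a locally unique branch of solutions that is smooth in $(t,x,\la)$.

Kmit and Recke \cite[Theorems 3.1 and 4.1]{KR} proved this for semilinear problems whose speeds do not
depend on $t$. They assumed nondegeneracy of $u_0$ and certain sufficient nonresonance inequalities, and they
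left open the quasilinear case and the case of $t$-dependent speeds \cite[Remarks 1.1 and 1.2]{KR}.
Since then, \emph{small} periodic solutions to quasilinear systems have been constructed under
dissipativity conditions, see \cite{KRT,KT,FQY}. The recent paper \cite{KR26} deals with higher regularity of a
\emph{given} solution under row-sum conditions, one for each order. It allows integral terms and
degenerate solutions, but its theorems do not concern continuation.

We settle both open cases and determine the optimal conditions. The linearization at $u_0$ defines
functional operators $G_0,G_1,\dots$ on periodic functions, which describe how derivatives of order $0,1,\dots$
are transported and reflected. Our results are as follows.
\begin{itemize}
\item If $u_0\in C^1$ is nondegenerate and $G_0,\dots,G_k$ satisfy condition (D) of Section \ref{s2}, then $u_0$
continues to a locally unique branch of class $C^k$ in $(t,x,\la)$ (Theorem \ref{main}).
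\item These hypotheses are equivalent to well-posedness of the linearized problem in $C^0,\dots,C^k$, uniformly under
small smooth changes of the speeds (Theorem \ref{nec}).
\item If $\A=\A(x,\la)$, as in \cite{KR}, a single weaker condition (T) replaces them. Together with
nondegeneracy it is necessary and sufficient for stable $C^\infty$ continuation under all smooth deformations of
the data (Theorem \ref{rigid}).
\item For quasilinear equations the $C^\infty$ conclusion of \cite{KR} is false, even if all $G_l$ satisfy (D)
(Proposition \ref{counter}).
\end{itemize}

\begin{rem}
Two questions are not settled here. We do not treat higher space dimensions. Moreover, our necessity results
concern solvability together with estimates in maximum norms. We do not claim that the mere existence of smooth
solutions implies (D) or (T).
\end{rem}

\begin{rem}
Several tools are borrowed. The splitting of the linear solution operator into a diagonal and a compact part goes
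back to \cite{NRL}, and integration by parts along transversal characteristics is used as in \cite{KR}.
Our iteration is bounded in a high norm and contracts in a low norm, as in \cite{Kato}. Its convergence proof
is a variant of the fiber contraction argument in \cite{KR}. The appendix adapts Friedrichs' commutator lemma \cite{Fr}.
\end{rem}

Section \ref{s2} contains the invertibility criteria for functional operators. Section \ref{s3} is devoted to
\eqref{sys}--\eqref{bc}, and Section \ref{s4} to \eqref{wave}. A mollification lemma is proved in the appendix.

\section{Stable invertibility of operators with shifts}\label{s2}

\subsection{Setting and main result}

Let $\T:=\R/2\pi\Z$, and let $C(\T)$ be the space of continuous maps $z:\T\to\R^n$ with the norm
$\|z\|_0:=\max_{j,t}|z_j(t)|$. A \emph{shift operator} is an operator on $C(\T)$ of the form
\begin{equation}\label{G}
(Gz)(t)=\sum_{j=1}^n\big(p_j(t)z_j(t)+q_j(t)z_j(\sigma_j(t))\big),
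\end{equation}
where $p_j,q_j\in C(\T)$ are column vectors and the $\sigma_j$ are orientation preserving homeomorphisms of $\T$.
We identify $G$ with its coefficients. Closeness and convergence of shift operators always mean uniform closeness and
convergence of $p_j,q_j,\sigma_j$. This is weaker than closeness in the operator norm.

We call $G$ \emph{stably invertible} if all shift operators $G'$ close to $G$ are invertible, with a common bound for
their inverses. If the $\sigma_j$ are rotations and this is required only for those $G'$ whose shifts are rotations,
we call $G$ \emph{stably invertible under rotations}.

For $J\subseteq\{1,\dots,n\}$ set
\[
(\hat p_j,\hat q_j,s_j):=(p_j,q_j,\sigma_j)\ \text{ if }j\in J,\qquad
(\hat p_j,\hat q_j,s_j):=(q_j,p_j,\sigma_j^{-1})\ \text{ if }j\notin J.
\]
Let $\hat p,\hat q$ be the matrices with these columns. If $\hat p(t)$ is invertible for all $t$, define
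\[
r:=-\hat p^{-1}\hat q,\qquad (H_J\phi)_i(t):=\sum_{j=1}^n|r_{ij}(t)|\,\phi_j(s_j(t)).
\]
Our two conditions are the following.
\begin{itemize}
\item[(D)] For some $J$, the matrix $\hat p(t)$ is invertible for all $t$ and $H_J$ has spectral radius less than one.
\item[(T)] For every $\theta\in\R^n$ the operator $G^\theta$, obtained from \eqref{G} by replacing $q_j$ with
$e^{i\theta_j}q_j$, is invertible on the complexification of $C(\T)$.
\end{itemize}
The operator $H_J$ is positive. Hence its spectral radius is less than one if and only if $H_J\phi<\phi$ for some
continuous $\phi>0$, componentwise. One may take $\phi=\sum_{\nu\ge0}H_J^\nu\mathbf 1$ with $\mathbf 1=(1,\dots,1)$.

\begin{thm}\label{shift}
(i) $G$ is stably invertible if and only if it satisfies {\rm(D)}.

(ii) If the $\sigma_j$ are rotations, then $G$ is stably invertible under rotations if and only if it satisfies {\rm(T)}.
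\end{thm}

\begin{rem}
Let $p=(p_1,\dots,p_n)$ and $q=(q_1,\dots,q_n)$ be constant matrices. Then (T) says that
$\det(p+q\diag(e^{i\theta_j}))\ne0$ for all $\theta$. This is the hyperbolic form of the Hale--Silkowski
criterion \cite[Chapter 9]{HV}; for stability criteria with time-dependent coefficients see \cite{CMS,BFP}.
Condition (D) with $p=I$ and $J=\{1,\dots,n\}$ is the classical condition for $C^1$ stability of equilibria
\cite{Li}, whose optimality was studied by Coron and Nguyen \cite{CN}.

For rotations, (D) implies (T) by Theorem \ref{shift}. The converse fails for $p=I$ and
$q=-\frac23\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. Here $q$ has Euclidean norm less than one,
while all four operators $H_J$ have spectral radius greater than one.
\end{rem}

\subsection{Proof of Theorem \ref{shift}}

The second half of the next proof follows an idea of Bochner and Phillips \cite{BP}.

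\begin{lem}\label{suff}
In both parts of Theorem \ref{shift} the condition is sufficient.
\end{lem}

\begin{proof}
Assume (D). Put $\zeta_j:=z_j$ for $j\in J$ and $\zeta_j:=z_j\circ\sigma_j$ for $j\notin J$. The map
$z\mapsto\zeta$ is an isometric isomorphism, and $Gz=\hat p\,\big(\zeta-r\,(\zeta_j\circ s_j)_j\big)$.
Choose $\phi>0$ and $\vartheta<1$ with $H_J\phi<\vartheta\phi$. Then $\zeta\mapsto r\,(\zeta_j\circ s_j)_j$ has
norm at most $\vartheta$ with respect to $\max_{j,t}|\zeta_j(t)|/\phi_j(t)$. By uniform continuity, the
invertibility of $\hat p$ and the inequality $H_J\phi<\vartheta\phi$ persist for $G'$ close to $G$.

Now assume (T), with $\sigma_j(t)=t-T_j$. For $w\in\Z^n$ put $S^wz:=z(\cdot-w\cdot T)$.
The periodic map $\theta\mapsto(G^\theta)^{-1}$ is smooth in the operator norm, so
\[
(G^\theta)^{-1}=\sum_{w\in\Z^n}e^{iw\cdot\theta}B_w,\qquad\sum_w\|B_w\|<\infty .
\]
Let $\mathbf e$ denote multiplication by $e^{it}$. Since $\mathbf e^{-1}G^\theta\mathbf e=G^{\theta-T}$, we have
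$\mathbf e^{-1}B_w\mathbf e=e^{-iw\cdot T}B_w$. The operator $S^w$ satisfies the same relation. Therefore
$B_wS^{-w}$ commutes with multiplication by trigonometric polynomials, and so it is multiplication by a continuous
matrix function $b_w$.

Let $G'$ have the same $p_j,q_j$ and rotation angles $T'$, with corresponding translations $S'^w$. Put
$B':=\sum_wb_wS'^w$. Multiplying out gives $G'B'-I=\sum_we_wS'^w$, where
\[
e_w=p\,b_w+\sum_jq^j\,b_{w-1_j}(\cdot-T'_j)-\delta_{w0}I .
\]
Here $1_j$ is the $j$-th unit vector, and $q^j$ is the matrix with $j$-th column $q_j$ and all other columns zero.
For $T'=T$, the operator $e_wS^w$ is a Fourier coefficient of $G^\theta(G^\theta)^{-1}-I$, so $e_w=0$.
By dominated convergence $\|G'B'-I\|\to0$ as $T'\to T$, and likewise $\|B'G'-I\|\to0$.
Thus $G'$ is invertible with a uniformly bounded inverse. Finally, small changes of $p_j,q_j$ are small in the operator norm.
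\end{proof}

We prove necessity in a stronger form, which is needed in Section \ref{s3}. Let $\Sigma_N$ be the $N$-th Fej\'er
mean, an operator of finite rank and of norm one. Applying $I-\Sigma_N$ to the periodic primitive of $z$ minus its mean value,
we find
\begin{equation}\label{fejer}
(I-\Sigma_N)z=\psi',\qquad\|\psi'\|_0\le2\|z\|_0,\qquad\|\psi\|_0\le\eta_N\|z\|_0,\qquad\eta_N\to0,
\end{equation}
with $\psi\in C^1(\T)$. A bounded operator $K$ on $C(\T)$ is called \emph{negligible} if $\|K(I-\Sigma_N)\|\to0$.
Such an operator is compact. Moreover, $Kz_\nu\to0$ whenever $z_\nu$ is bounded and each of its Fourier coefficients tends to zero.

\begin{lem}\label{necT}
Let $\sigma_j(t)=t-T_j$, and let $\omega_1,\dots,\omega_n$ be rationally independent. For small $\la\ge0$ let
$G(\la)$ be shift operators with shifts $t-T_j-\la\omega_j$, such that $G(\la)\to G(0)=G$ as $\la\to0$.
Let $K(\la)$ be uniformly bounded operators with
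$\lim_{N\to\infty}\limsup_{\la\to0}\|K(\la)(I-\Sigma_N)\|=0$. If $G$ is Fredholm of index zero and
$\|z\|_0\le C\|(G(\la)+K(\la))z\|_0$ for all $z$ and $\la$, then {\rm(T)} holds.
\end{lem}

\begin{proof}
Fix $\theta$. By Kronecker's theorem there are $\la_\nu\in[0,\nu^{-1/2}]$ such that
$e^{-i\nu(T_j+\la_\nu\omega_j)}\to e^{i\theta_j}$ for all $j$, as the integer $\nu$ tends to infinity. Then
\[
e^{-i\nu t}G(\la_\nu)(e^{i\nu t}z)\to G^\theta z,\qquad K(\la_\nu)(e^{i\nu t}z)\to0 .
\]
Hence $\|z\|_0\le2C\|G^\theta z\|_0$ for all complex $z$ and all $\theta$. In particular $G^0=G$ is injective, and so
it is invertible. Since $\theta\mapsto G^\theta$ is norm continuous, the method of continuity shows that every $G^\theta$ is invertible.
\end{proof}

For general shifts we pass to operators along orbits, as in the trajectory method \cite{AL}.
Let $\Gamma$ be the free group with generators $\gamma_1,\dots,\gamma_n$, identity $1$ and word length $|w|$.
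It acts on $\T$ by $\gamma_jt:=\sigma_j(t)$. For $t\in\T$ define $\GG_t$ on $\ell^\infty(\Gamma;\R^n)$ by
\[
(\GG_tZ)(w):=\sum_j\big(p_j(wt)Z_j(w)+q_j(wt)Z_j(\gamma_jw)\big).
\]
A family $\mathcal F$ of shift operators is called \emph{flexible} if it has the following property. Given $G\in\mathcal F$, an index
$j$, a finite set $S\subset\T$ and $t^*\notin S$, there are $G'\in\mathcal F$ arbitrarily close to $G$ such that
$\sigma_i'=\sigma_i$ for $i\ne j$, $\sigma_j'=\sigma_j$ on $S$, and $\sigma_j'(t^*)\ne\sigma_j(t^*)$.

\begin{lem}\label{lift}
Let $\mathcal F$ be flexible. Suppose that for each $G\in\mathcal F$ there is a negligible $K$ such that $G+K$ is invertible
and $\|(G+K)^{-1}\|\le C$, with $C$ independent of $G$. Then for all $G\in\mathcal F$ and $t\in\T$ the operator $\GG_t$ is invertible and
$\|\GG_t^{-1}\|\le C$.
\end{lem}

\begin{proof}
\emph{Step 1.} Call $G$ $\ell$-free at $t$ if the points $wt$ with $|w|\le\ell$ are distinct. We show that every
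$G\in\mathcal F$ is a limit of members of $\mathcal F$ that are $\ell$-free at $t$ (compare \cite{Gh}).
List the words by increasing length. Suppose that the points $wt$ are distinct for $w$ in an initial segment $\Omega$,
and let $w'=\gamma_j^{\pm1}w$ with $w\in\Omega$ be the next word. Put $t^*:=wt$ if the sign is $+$, and
$t^*:=w't$ otherwise. Put $S:=\{w''t:\ w'',\gamma_jw''\in\Omega\}$. Then $t^*\notin S$, because the earlier points are distinct.
A small perturbation as in the definition of flexibility keeps these points fixed and moves $w't$ off them.
Finitely many such steps prove the claim.

\emph{Step 2.} Let $Z$ be supported in $\{|w|\le\ell\}$, and suppose first that $G$ is $(\ell+2)$-free at $t$.
Take an interval $\Delta\ni t$ so short that the sets $w\Delta$ with $|w|\le\ell+2$ are disjoint. Take a continuous $\chi$
with compact support in $\Delta$ and $0\le\chi\le\chi(t)=1$. Define $z(ws):=\chi(s)Z(w)$ for $s\in\Delta$ and $|w|\le\ell$,
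and $z:=0$ elsewhere. Then $(Gz)(ws)=\chi(s)(\GG_sZ)(w)$ for $|w|\le\ell+1$, and $Gz=0$ elsewhere.
As $\Delta$ shrinks, $Kz\to0$, and we obtain
\begin{equation}\label{lower}
\|Z\|_\infty\le C\|\GG_tZ\|_\infty .
\end{equation}
By Step 1 this holds for all $G\in\mathcal F$ and all finitely supported $Z$. Multiplication by
$\max(0,1-|w|/\ell)$ commutes with $\GG_t$ up to an operator of norm $O(1/\ell)$. Hence \eqref{lower} holds for all bounded $Z$.

\emph{Step 3.} Taking $Z(w)=z(wt)$ in \eqref{lower} gives $\|z\|_0\le C\|Gz\|_0$. Since $K$ is compact, $G$ has index zero.
So every $G\in\mathcal F$ is invertible with $\|G^{-1}\|\le C$. Let $Y$ be bounded on $\Gamma$. Choose
$G^\ell\in\mathcal F$, $\ell$-free at $t$, with $G^\ell\to G$. Choose $g^\ell\in C(\T)$ with $\|g^\ell\|_0\le\|Y\|_\infty$ and
$g^\ell(wt)=Y(w)$ for $|w|\le\ell$. Put $Z^\ell(w):=((G^\ell)^{-1}g^\ell)(wt)$. In both formulas $wt$ refers to the
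action defined by $G^\ell$. A subsequence of $Z^\ell$ converges pointwise to a bounded solution of $\GG_tZ=Y$.
\end{proof}

\begin{lem}\label{tree}
If all $\GG_t$ are invertible and $\|\GG_t^{-1}\|\le C$, then {\rm(D)} holds.
\end{lem}

\begin{proof}
The unknown $Z_j(w)$ occurs only in the equations at $w$ and at $\gamma_j^{-1}w$. We regard it as the value $Z(e)$ on the edge $e$
joining these two vertices of the Cayley tree of $\Gamma$. Removing $e$ splits $\Gamma$ into two sides
$\Gamma^+$ and $\Gamma^-$. Call a side \emph{free} if there is a bounded $Z$ with $Z(e)=1$ and $\GG_tZ=0$ on that side.

\emph{Step 1. Exactly one side of $e$ is free.} If both were free, the two functions could be glued along $e$ to a
nonzero element of $\ker\GG_t$. Next, let $\delta_e$ be the indicator of $e$, and put
$Z^\pm:=\GG_t^{-1}(1_{\Gamma^\pm}\GG_t\delta_e)$. Then $\GG_tZ^\pm=0$ on $\Gamma^\mp$ and $Z^+(e)+Z^-(e)=1$.
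So one side is free. Moreover, one of the numbers $Z^\pm(e)$ is $0$ and the other is $1$. Thus freeness is witnessed by a
function bounded independently of $t$.

Call the endpoint of $e$ on the side that is not free the \emph{source} of $e$. Then
\begin{equation}\label{source}
Z(e)=0\quad\text{if $Z$ is bounded and $\GG_tZ=0$ on the side of the source.}
\end{equation}

\emph{Step 2. The set $J$.} Consider the edge carrying $Z_j(1)$. Taking pointwise limits of witnesses, we see that the set
of $t$ for which a given side is free is closed. The two sets so obtained partition $\T$, so the source does not depend on $t$.
Let $J$ be the set of those $j$ for which the source is $1$. Right translation by $w$ conjugates $\GG_t$ to $\GG_{wt}$.
Hence every vertex $w$ is the source of exactly $n$ edges, namely those carrying
\[
\zeta_j(w):=Z_j(w)\ \ (j\in J),\qquad\zeta_j(w):=Z_j(\gamma_jw)\ \ (j\notin J).
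\]
Put $g_j:=\gamma_j$ for $j\in J$ and $g_j:=\gamma_j^{-1}$ otherwise. Then $g_jt=s_j(t)$, the edge carrying $\zeta_j(w)$
joins $w$ to $g_j^{-1}w$, and
\begin{equation}\label{oriented}
(\GG_tZ)(w)=\hat p(wt)\zeta(w)+\hat q(wt)\big(\zeta_j(g_jw)\big)_j .
\end{equation}
Suppose $\hat p(t)\xi=0$. Set $\zeta(1):=\xi$, and extend these $n$ values to bounded solutions of the homogeneous
equation on the free sides of the corresponding edges. Put zero on all other edges. The result lies in $\ker\GG_t$, so $\xi=0$.
Thus $\hat p(t)$ is invertible.

\emph{Step 3. The spectral radius.} Fix $t$, an index $j_0$ and an integer $\ell$. To a string $(j_1,\dots,j_\nu)$, $\nu\ge0$,
associate
\[
w_0:=1,\qquad w_\mu:=g_{j_\mu}w_{\mu-1},\qquad\varpi:=\prod_{\mu=1}^\nu r_{j_{\mu-1}j_\mu}(w_{\mu-1}t).
\]
Different strings give different words $w_\nu$. So we may define $Y(w_\nu):=\sgn(\varpi)\,\hat p_{j_\nu}(w_\nu t)$ for
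$\nu\le\ell$, and $Y:=0$ on all other words. For $Z:=\GG_t^{-1}Y$, formula \eqref{oriented} gives
\[
\zeta_{j_\nu}(w_\nu)=\sgn\varpi+\sum_jr_{j_\nu j}(w_\nu t)\,\zeta_j(g_jw_\nu),\qquad\nu\le\ell .
\]
By \eqref{source}, $\zeta_{j_{\ell+1}}(w_{\ell+1})=0$ for all strings of length $\ell+1$. Successive substitution yields
\[
\zeta_{j_0}(1)=\sum_{\nu\le\ell}\ \sum_{j_1,\dots,j_\nu}|\varpi|=\sum_{\nu\le\ell}(H_J^\nu\mathbf 1)_{j_0}(t).
\]
The left-hand side is at most $C_1:=C\max_j\|\hat p_j\|_0$. Hence $\phi:=\sum_{\nu\ge0}H_J^\nu\mathbf 1$ satisfies
$1\le\phi_j\le C_1$ and $H_J\phi=\phi-\mathbf 1\le(1-1/C_1)\phi$ pointwise. It follows that
$\|H_J^\nu\|=\|H_J^\nu\mathbf 1\|_0\le C_1(1-1/C_1)^\nu$.
\end{proof}

An open neighborhood of $G$ is a flexible family. So Theorem \ref{shift} follows from Lemmas \ref{suff}--\ref{tree} with $K=0$.

\section{Time-periodic solutions to quasilinear first-order systems}\label{s3}

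\subsection{Setting and main results}

Let $\Pi:=\T\times[0,1]$. Denote by $U_l$ the space of functions $v$ on $\Pi$ for which $v,\pa_tv,\dots,\pa_t^lv$ are continuous.
Its norm is $\|v\|_l:=\sum_{i\le l}\|\pa_t^iv\|_0$, where $\|\cdot\|_0$ is the maximum norm. We use the same symbol for the
norm of $C^l(\T)$ and for pairs in $U_l\times C^l(\T)$.

The functions $\A$, $b$ and $h$ take values in $\R^{n\times n}$, $\R^n$ and $\R^n$. They are $C^\infty$-smooth and
$2\pi$-periodic in $t$. For $u\in C^1(\Pi)$ let $F(\la,u)\in U_0\times C(\T)$ be the pair formed by the left-hand sides of
\eqref{sys} and \eqref{bc}. Let $u_0\in C^1(\Pi)$ satisfy $F(0,u_0)=0$.

We consider linear operators $L=(A,B,P,Q)$ given by
\[
Lv:=\big(\pa_xv+A\pa_tv+Bv,\ Pv(\cdot,0)+Qv(\cdot,1)\big),
\]
with matrix coefficients $A\in C^1(\Pi)$, $B\in U_0$ and $P,Q\in C(\T)$. Closeness of such operators refers to the norms of these
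spaces. We write $L^{(l)}:=(A,B+l\pa_tA,P,Q)$. The linearization $L_0$ of $F(0,\cdot)$ at $u_0$ has the coefficients
\[
A_0=\A,\qquad B_0v=(\pa_u\A\,v)\pa_tu_0+\pa_ub\,v,\qquad P_0=\pa_3h,\qquad Q_0=\pa_4h,
\]
evaluated at $\la=0$, $u=u_0$. Throughout this section we assume strict hyperbolicity:
\begin{itemize}
\item[(H)] $A_0(t,x)$ has $n$ distinct real eigenvalues, and its eigenvectors can be chosen continuous on $\Pi$.
\end{itemize}
Fix smooth vector fields $e_j$ uniformly close to these eigenvectors. For $A$ near $A_0$ let $\alpha_j$ and $\mathcal P_j$ be
the eigenvalues and eigenprojections of $A$, and let $R$ be the matrix with columns $R_j:=\mathcal P_je_j$. Then $\alpha_j$ and $R$ are
smooth functions of $(t,x,A(t,x))$. The substitution $v=Ry$ turns $Lv=(f,g)$ into
\begin{equation}\label{diag}
\pa_xy_j+\alpha_j\pa_ty_j+(\beta y)_j=\tilde f_j,\qquad\tilde Py(\cdot,0)+\tilde Qy(\cdot,1)=g,
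\end{equation}
where
\[
\beta=R^{-1}(\pa_xR+A\pa_tR+BR),\quad\tilde P=PR(\cdot,0),\quad\tilde Q=QR(\cdot,1),\quad\tilde f=R^{-1}f .
\]
Define the characteristics and the weights by
\[
\pa_\xi\tau_j(\xi;t,x)=\alpha_j(\tau_j,\xi),\quad\tau_j(x;t,x)=t,\quad
c_j(\xi;t,x):=\exp\int_x^\xi\beta_{jj}(\tau_j(\eta;t,x),\eta)\,d\eta .
\]
With $z=y(\cdot,0)$, the integrated form of the differential equations in \eqref{diag} is
\begin{equation}\label{int}
y=Ez+Vy+W\tilde f,
\end{equation}
where
\[
(Ez)_j(t,x):=c_j(0;t,x)z_j(\tau_j(0;t,x)),\quad
(W\tilde f)_j(t,x):=\int_0^xc_j(\xi;t,x)\tilde f_j(\tau_j(\xi;t,x),\xi)\,d\xi
\]
and $Vy:=-W\big((\beta-\diag(\beta_{jj}))y\big)$. A \emph{continuous solution} is a function $v=Ry\in U_0$ for which $y$ satisfies
\eqref{int} and the boundary conditions. Solutions to linear problems are understood in this sense. The nondegeneracy condition is
\begin{itemize}
\item[(ND)] $L_0v=0$ has no continuous solution $v\ne0$.
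\end{itemize}

To $L$ we associate the shift operator $G(L)z:=\tilde Pz+\tilde Q(Ez)(\cdot,1)$, and we put $G_l:=G(L_0^{(l)})$.
The diagonal entries of $R^{-1}(\pa_tA)R$ are the $\pa_t\alpha_j$. Therefore $G_l$ has the coefficients
\begin{equation}\label{Gl}
\sigma_j(t)=\tau_j(0;t,1),\quad p_j=P_0R_j(\cdot,0),\quad q_j=c_j(0;\cdot,1)\,(\sigma_j')^l\,Q_0R_j(\cdot,1),
\end{equation}
with $\tau_j,c_j,R_j$ computed for $L_0$. Rescaling the eigenvectors multiplies $G_l$ on the right by an invertible diagonal matrix function, and so it
does not affect (D) or (T). In (D), the set $J$ lists the components that are determined at $x=0$; the others are determined at $x=1$.
It need not be related to the signs of the speeds.

\begin{thm}\label{main}
Let $k\ge1$. Suppose {\rm(ND)}, and suppose that $G_0,\dots,G_k$ satisfy {\rm(D)}. Then there exist $\eps,\delta,C>0$ and
$\hat u\in C^k(\Pi\times[-\eps,\eps])$ such that the following holds for $|\la|\le\eps$.

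(i) The function $\hat u(\la):=\hat u(\cdot,\cdot,\la)$ solves \eqref{sys}--\eqref{bc}, and $\|\hat u(\la)-u_0\|_{C^1}<\delta$.
Moreover $\hat u(0)=u_0$, so that $u_0\in C^k(\Pi)$.

(ii) If $u,\tilde u\in C^1(\Pi)$ are within distance $\delta$ of $u_0$ in $C^1(\Pi)$, then
\begin{equation}\label{stab}
\|u-\tilde u\|_0\le C\|F(\la,u)-F(\la,\tilde u)\|_0 .
\end{equation}
In particular, $\hat u(\la)$ is the only solution in this ball. If $\A$ does not depend on $u$, it suffices that $u$ and $\tilde u$ be within
distance $\delta$ of $u_0$ in $U_0$.
\end{thm}

The next theorem shows that the hypotheses are optimal. For $\kappa\in C^\infty(\Pi;\R^n)$ let $L_\kappa$ be obtained from $L_0$
by replacing $A_0$ with $A_0+\sum_j\kappa_j\mathcal P_j$. This replaces $\alpha_j$ with $\alpha_j+\kappa_j$.

\begin{thm}\label{nec}
Let $u_0\in C^{k+1}(\Pi)$. The hypotheses of Theorem \ref{main} hold if and only if the following is true for
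$l=0,\dots,k$:
\begin{itemize}
\item[{\rm(W$_l$)}] There is $C>0$ such that for all $\kappa$ in a neighborhood of zero in $C^\infty(\Pi;\R^n)$ and all $g\in C^l(\T)$,
the problem $L_\kappa v=(0,g)$ has a unique solution $v\in U_l$, and $\|v\|_l\le C\|g\|_l$.
\end{itemize}
Moreover, {\rm(W$_l$)} for a single $l$ implies that $G_l$ satisfies {\rm(D)}.
\end{thm}

If $\A=\A(x,\la)$, then all $G_l$ coincide and their shifts are rotations.

\begin{thm}\label{rigid}
Let $\A=\A(x,\la)$. The following are equivalent.

(a) Condition {\rm(ND)} holds and $G_0$ satisfies {\rm(T)}.

(b) For all smooth data $\A(x,\la),b,h$ that agree with the given ones at $\la=0$, the assertions of Theorem \ref{main} hold
with $k=\infty$.
\end{thm}

\begin{rem}\label{compare}
Theorem \ref{rigid} contains \cite[Theorem 3.1]{KR}. There $\A$ is diagonal, and the boundary conditions express the first $m$ components
at $x=0$ and the others at $x=1$. For $J=\{1,\dots,m\}$, the operator $H_J^2$ consists of two diagonal blocks with the same spectral radius.
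The numbers called $R$ and $S$ in \cite{KR} are upper bounds for the norms of operators similar to these blocks. So the hypothesis ``$R<1$ or $S<1$'' implies (D), and
hence (T).

For $m=1$ and $n=2$, condition (D) says that, for some $N$, the modulus of the amplification factor over $N$ consecutive round trips
is everywhere less than one or everywhere greater than one. The pointwise conditions in \cite{KR} and \cite{KK} are the case $N=1$.

Finally, if $\A$ does not depend on $u$ and $G_0,G_1$ are invertible, then in (ND) it suffices to exclude $C^1$ solutions, as is done in
\cite{KR}. This is shown after \eqref{conj} below.
\end{rem}

\subsection{Linear problems}

We first consider \eqref{diag} for arbitrary continuous data $d=(\alpha,\beta,\tilde P,\tilde Q)$, with $\alpha$ Lipschitz continuous in $t$.
Fix data $d_0$ whose speeds $\alpha_{0j}$ are of class $C^1$ and distinct at each point. Let $\mathcal N_\rho$ be the set of all $d$ such that
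the maximum norms of the four components of $d-d_0$, and the Lipschitz constant of $\alpha-\alpha_0$ in $t$, are at most $\rho$.
This set is closed under uniform convergence.

A family of operators depending on $d\in\mathcal N_\rho$ is called \emph{regular} if it is uniformly bounded and strongly
continuous with respect to uniform convergence of $d$. Sums and products of regular families are regular, and so are uniformly bounded
inverses. The families $E,V,W$ are regular, because the characteristics depend continuously on $\alpha$. The Volterra estimate
$\|V^i\|\le C^i/i!$ shows that $(I-V)^{-1}$ is regular as well. Thus \eqref{int} has the unique solution
$y=Ez+(I-V)^{-1}(VEz+W\tilde f)$, and the boundary condition becomes
\begin{equation}\label{shoot}
(G+K)z=g-\tilde Q\,[(I-V)^{-1}W\tilde f](\cdot,1),
\end{equation}
where $Gz:=\tilde Pz+\tilde Q(Ez)(\cdot,1)$ and $Kz:=\tilde Q\,[(I-V)^{-1}VEz](\cdot,1)$.

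\begin{lem}\label{lin1}
(i) For each $\eta>0$ there are $\rho$ and $N_0$ such that $\|K(I-\Sigma_N)\|\le\eta$ for all $d\in\mathcal N_\rho$ and $N\ge N_0$.
In particular, $K$ is negligible for $d=d_0$.

(ii) If $G$ is stably invertible for $d=d_0$, then there are $\rho$, $N$ and a regular family $S_d$ on $\mathcal N_\rho$ such that
every solution to \eqref{diag} satisfies $y=S_d(\tilde f,g,\Sigma_Ny(\cdot,0))$.

(iii) If, in addition, the homogeneous problem for $d_0$ has only the zero solution, then for small $\rho$ problem \eqref{diag} is
uniquely solvable for all $d\in\mathcal N_\rho$, and the solution operators form a regular family.
\end{lem}

\begin{proof}
(i) By \eqref{fejer} it suffices to find, for each $\eta$, numbers $\rho$ and $C_\eta$ such that
\begin{equation}\label{parts}
\|VE\psi'\|_0\le\eta\|\psi'\|_0+C_\eta\|\psi\|_0\qquad\text{for }\psi\in C^1(\T),\ d\in\mathcal N_\rho .
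\end{equation}
By mollification of $\alpha-\alpha_0$ in $t$ and strong continuity, we may assume that $\pa_t\alpha$ is continuous. For $i\ne j$ put
$\varphi_{ji}(\xi,t,x):=\tau_i(0;\tau_j(\xi;t,x),\xi)$. Then
\[
\pa_\xi\varphi_{ji}=\big[(\alpha_j-\alpha_i)\,\pa_t\tau_i(0;\cdot,\cdot)\big](\tau_j(\xi;t,x),\xi),
\]
which is bounded and bounded away from zero. Hence
\[
(VE\psi')_j(t,x)=\sum_{i\ne j}\int_0^x\mu_{ji}(\xi,t,x)\,\pa_\xi\big[\psi_i(\varphi_{ji})\big]\,d\xi .
\]
The functions $\mu_{ji}$ are continuous, and for small $\rho$ they are uniformly close to those belonging to $d_0$. Replace them by fixed smooth
approximations of the latter. The error is at most $\eta\|\psi'\|_0$, and integration by parts bounds the remaining integral by
$C_\eta\|\psi\|_0$. This proves \eqref{parts}.

(ii) By (i), for suitable $\rho$ and $N$ the operators $\tilde G:=G+K(I-\Sigma_N)$ are invertible, with uniformly bounded inverses.
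In \eqref{shoot} move $K\Sigma_Nz$ to the right-hand side, apply $\tilde G^{-1}$, and insert the result into the formula for $y$.

(iii) We have $G+K=\tilde G(I+\tilde G^{-1}K\Sigma_N)$. Since $\Sigma_N$ has finite rank, $\tilde G^{-1}K\Sigma_N$ is continuous in $d$ with respect to the
operator norm. For $d=d_0$ the second factor is injective and of index zero, hence invertible. So it is uniformly invertible near $d_0$.
\end{proof}

We return to the operators $L$. We say that $L$ is \emph{of class $l$} if $A,B\in U_l$ and $P,Q\in C^l(\T)$. Let $L$ be of class $l\ge1$, and let
$f\in U_l$. The solution to the Cauchy problem $\pa_xv+A\pa_tv+Bv=f$ with $v(\cdot,0)\in C^l(\T)$ belongs to $C^1(\Pi)\cap U_l$.
If $g$ is defined by $Lv=(f,g)$, then
\begin{equation}\label{diff}
L^{(l)}\pa_t^lv=\Phi_l,
\end{equation}
where
\begin{align*}
\Phi_l:=\pa_t^l(f,g)&-\sum_{i=2}^l\binom li\big(\pa_t^iA\,\pa_t^{l+1-i}v,\ 0\big)\\
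&-\sum_{i=1}^l\binom li\big(\pa_t^iB\,\pa_t^{l-i}v,\ \pa_t^iP\,\pa_t^{l-i}v(\cdot,0)+\pa_t^iQ\,\pa_t^{l-i}v(\cdot,1)\big).
\end{align*}
For smooth data this is classical. The general case follows by approximation and induction on $l$, because $\Phi_l$ contains only
derivatives of $v$ of order less than $l$, and the solution operators of \eqref{int} are regular.

Let $M(L)z:=Pz+Qv(\cdot,1)$, where $v$ solves the Cauchy problem with $f=0$ and $v(\cdot,0)=z$. Thus $M(L)R(\cdot,0)=G+K$.
The operator $D:=1+\pa_t$ is an isomorphism from $C^{l}(\T)$ onto $C^{l-1}(\T)$. By \eqref{diff},
\[
\|D^lM(L)z-M(L^{(l)})D^lz\|_0\le C_L\|z\|_{l-1}.
\]
Also $D^{-1}R(\cdot,0)$ is negligible, by \eqref{fejer} and integration by parts. Together with Lemma \ref{lin1}(i) this gives, for $L$ of class $l\ge0$,
\begin{equation}\label{conj}
D^lM(L)D^{-l}R(\cdot,0)=G(L^{(l)})+\text{a negligible operator}.
\end{equation}
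In particular, $M(L)$ is Fredholm of index zero on $C^l(\T)$ if $G(L^{(l)})$ is invertible.

This proves the last claim of Remark \ref{compare}. Indeed, $L_0$ is then of class $1$. If $M(L_0)$ is injective on $C^1(\T)$, its range contains
$C^1(\T)$. Having index zero on $C(\T)$, it is then bijective on $C(\T)$.

For a bounded sequence of functions put $\osc(w_i):=\limsup_{i,j\to\infty}\|w_i-w_j\|_0$. The sequence converges uniformly if and only if
$\osc(w_i)=0$.

\begin{lem}\label{lin2}
Under the hypotheses of Theorem \ref{main} there are an open neighborhood $\mathcal V$ of $L_0$ and a constant $C$ with the following properties.

(i) For $L\in\mathcal V$, the problem $Lv=(f,g)$ has a unique solution, and $\|v\|_0\le C\|(f,g)\|_0$.

(ii) If $1\le l\le k$, $L\in\mathcal V$ is of class $l$, and $(f,g)\in U_l\times C^l(\T)$, then $v\in C^1(\Pi)\cap U_l$ and
\[
\|\pa_t^lv\|_0\le C(\|\Phi_l\|_0+\|v\|_{l-1}).
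\]

(iii) Let $L_iv_i=(f_i,g_i)$ be a sequence of problems as in (ii), with bounded right-hand sides $\Phi_{l,i}$ in \eqref{diff}.
Suppose that $A_i,P_i,Q_i$ converge uniformly and that $v_i$ converges in $U_{l-1}$. Then
\[
\osc(\pa_t^lv_i)\le C\osc(\Phi_{l,i})+C\sup_i\|\pa_t^lv_i\|_0\,\big(\osc(\nabla A_i)+\osc(B_i)\big).
\]

(iv) For $0\le l\le k$, the solution $v\in U_l$ depends continuously on $A\in C^1(\Pi)\cap U_l$, on $B,f\in U_l$ and on $P,Q,g\in C^l(\T)$.
\end{lem}

\begin{proof}
By Theorem \ref{shift} we can apply Lemma \ref{lin1}(ii) to the data of each $L_0^{(l)}$, $l\le k$, and Lemma \ref{lin1}(iii) to those of $L_0$.
Choose $\mathcal V$ so small that the data of $L^{(l)}$ lie in the corresponding sets $\mathcal N_\rho$ and that $G(L^{(l)})$ is stably invertible.
This gives (i), and (iv) for $l=0$.

(ii) By \eqref{conj} and (i), $M(L)$ is bijective on $C^l(\T)$. Hence $v(\cdot,0)\in C^l(\T)$ and $v\in C^1(\Pi)\cap U_l$.
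Apply Lemma \ref{lin1}(ii) to \eqref{diff}, with $y=R^{-1}\pa_t^lv$. As $R^{-1}$ is bounded in $C^1$, integration by parts gives
$\|\Sigma_Ny(\cdot,0)\|_0\le C\|v\|_{l-1}$. The estimate follows.

(iii) Let $y_i$ be defined from $\pa_t^lv_i$ in the same way. It solves \eqref{diag} with data
$(\alpha_i,\beta_i,\tilde P_i,\tilde Q_i)$ and a right-hand side which we call $(\tilde f_i,\tilde g_i)$.
The eigenvector matrices converge uniformly, and so do $\alpha_i,\tilde P_i,\tilde Q_i$. Moreover,
$\osc(\beta_i)\le C(\osc(\nabla A_i)+\osc(B_i))$. The functions $\pa_t^lv_i(\cdot,0)$ are bounded by (ii) and converge as distributions.
Therefore $\zeta_i:=\Sigma_Ny_i(\cdot,0)$ converges. Fix $j$, and put $d_i:=(\alpha_i,\beta_j,\tilde P_i,\tilde Q_i)$. Then
\[
y_i=S_{d_i}\big(\tilde f_i+(\beta_j-\beta_i)y_i,\ \tilde g_i,\ \zeta_i\big).
\]
The sequence $S_{d_i}(\tilde f_j,\tilde g_j,\zeta_i)$ converges as $i\to\infty$, because $S_d$ is regular. Consequently
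\[
\osc(y_i)\le C\sup_{i\ge j}\big(\|\tilde f_i-\tilde f_j\|_0+\|\tilde g_i-\tilde g_j\|_0+\|\beta_i-\beta_j\|_0\|y_i\|_0\big).
\]
Letting $j\to\infty$ gives the claim.

(iv) This follows from (ii) and (iii) by induction on $l$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $u,\tilde u\in C^1(\Pi)$ put $u_s:=\tilde u+s(u-\tilde u)$. Let $L[\la;u,\tilde u]$ be the operator with
\[
A=\A(\cdot,\la,u),\qquad
Bv=\int_0^1\big((\pa_u\A(\cdot,\la,u_s)v)\,\pa_t\tilde u+\pa_ub(\cdot,\la,u_s)v\big)\,ds,
\]
and with $P$ and $Q$ equal to the averages over $s\in[0,1]$ of $\pa_3h$ and $\pa_4h$ at $(\la,u_s)$. Then
\begin{equation}\label{secant}
F(\la,u)-F(\la,\tilde u)=L[\la;u,\tilde u](u-\tilde u).
\end{equation}
Fix $\delta\in(0,1]$ such that $L[\la;u,\tilde u]\in\mathcal V$ whenever $|\la|\le\delta$ and $u,\tilde u$ are within distance $\delta$ of $u_0$ in $C^1(\Pi)$.
If $\A$ does not depend on $u$, the distance may be taken in $U_0$. Lemma \ref{lin2}(i) now gives \eqref{stab}. It remains to construct $\hat u$.

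\emph{Step 1. An invariant set.} Let $0<\varrho\le\delta/3$, and put
\[
\mathcal K:=\{\bar v\in C^1(\Pi)\cap U_k:\ \|\bar v\|_{C^1}\le\varrho\}.
\]
Let $u^\eta$ be the mollification of $u_0$ in $t$ from Lemma \ref{moll}, with $\eta$ so small that $\|u^\eta-u_0\|_{C^1}\le\delta/3$.
For $\bar v\in\mathcal K$ define $v=\mathcal T_\la\bar v$ by
\begin{equation}\label{iter}
L[\la;u^\eta+\bar v,u^\eta]\,v=-F(\la,u^\eta).
\end{equation}
This problem is of class $k$, so $v\in C^1(\Pi)\cap U_k$. By \eqref{secant}, if $v$ is a fixed point, then $u^\eta+v$ is a solution.
Below, the constants $C$ do not depend on $\varrho$, $\eta$ or $\la$. We choose $\varrho$ so small that $C\varrho\le1/2$ for the finitely many constants
occurring in Steps 2--4.

By Lemma \ref{moll} there is $\eps=\eps(\eta)\in(0,\delta]$ such that $\|F(\la,u^\eta)\|_0\le C\eta$ and
$\|\pa_tF(\la,u^\eta)\|_0=o(1)$ as $\eta\to0$, uniformly for $|\la|\le\eps$. Lemmas \ref{lin2} and \ref{moll} then give
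\[
\|v\|_0\le C\eta,\qquad
\|\pa_tv\|_0\le C\big(\|\pa_tF(\la,u^\eta)\|_0+(1+\|\pa_t^2u^\eta\|_0)\|v\|_0\big)=o(1).
\]
The differential equation yields $\|\pa_xv\|_0=o(1)$. So we can fix $\eta$, and with it $\eps$, such that $\mathcal T_\la\mathcal K\subseteq\mathcal K$
for $|\la|\le\eps$.

\emph{Step 2. Contraction in $U_0$.} The coefficients in \eqref{iter} are Lipschitz continuous functions of $\bar v$ with respect to $\|\cdot\|_0$, with a constant $C$.
Subtract two such equations and use $\|\mathcal T_\la\bar w\|_{C^1}\le\varrho$. This gives
\[
\|\mathcal T_\la\bar v-\mathcal T_\la\bar w\|_0\le C\varrho\|\bar v-\bar w\|_0 .
\]
Hence the iterates $v_0:=0$, $v_i:=\mathcal T_\la v_{i-1}$ converge in $U_0$.

\emph{Step 3. Bounds in $U_k$.} Consider \eqref{diff} for the problem \eqref{iter}, with $1\le l\le k$. The derivative $\pa_t^l\bar v$ enters $\Phi_l$ only through
$\pa_t^lB$, $\pa_t^lP$, $\pa_t^lQ$, which are multiplied by $v$, and, if $l\ge2$, through $\pa_t^lA$, which is multiplied by $\pa_tv$. Therefore
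\begin{equation}\label{top}
\Phi_l=\Xi_l\,\pa_t^l\bar v+\Psi_l,\qquad\|\Xi_l\|\le C\varrho .
\end{equation}
Here the operator $\Xi_l:U_0\to U_0\times C(\T)$ and the term $\Psi_l$ depend continuously on $(\la,\bar v,v)\in\R\times U_{l-1}\times U_{l-1}$,
and they are bounded on bounded sets. By Lemma \ref{lin2}(ii),
\[
\|\pa_t^lv_i\|_0\le\tfrac12\|\pa_t^lv_{i-1}\|_0+C(\|\Psi_l\|_0+\|v_i\|_{l-1}).
\]
Induction on $l$ shows that the iterates are bounded in $U_k$, uniformly in $i$ and $\la$.

\emph{Step 4. Convergence in $C^1(\Pi)\cap U_k$.} Let $\la_i$ converge, and let $v_i\in\mathcal K$ be bounded in $U_k$ and convergent in $U_0$.
Suppose that $v_i=\mathcal T_{\la_i}\bar v_i$, where either $\bar v_i=v_{i-1}$ for all $i$ or $\bar v_i=v_i$ for all $i$.
We claim that $v_i$ converges in $C^1(\Pi)\cap U_k$.

Put $\omega_l:=\osc(\pa_t^lv_i)=\osc(\pa_t^l\bar v_i)$. All coefficients in \eqref{iter} converge uniformly. The differential equation gives
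$\osc(\pa_xv_i)\le C\omega_1$, and therefore $\osc(\nabla A_i)\le C\omega_1$. Since $\|\pa_tv_i\|_0\le\varrho$, Lemma \ref{lin2}(iii) and \eqref{top} yield
$\omega_1\le C\varrho\,\omega_1$. Thus $\omega_1=0$, and $v_i$ and $A_i$ converge in $C^1(\Pi)$. For $l=2,\dots,k$ the same lemma now gives successively
$\omega_l\le C\varrho\,\omega_l$, so $\omega_l=0$. This proves the claim.

Applied to the iterates, the claim provides a fixed point $v(\la)\in\mathcal K$, bounded in $U_k$ uniformly in $\la$.
Put $\hat u(\la):=u^\eta+v(\la)$. By \eqref{stab}, $\hat u(0)=u_0$ and $\hat u$ is Lipschitz continuous as a map into $U_0$.
Applied to $v(\la_i)$, the claim shows that $\hat u$ is continuous as a map into $C^1(\Pi)\cap U_k$.

\emph{Step 5. Differentiability in $\la$.} For $0\le m\le l$ let $\mathcal C^m_l$ be the class of functions whose derivatives $\pa_\la^i\pa_t^j$
exist and are continuous for $i\le m$, $i+j\le l$. It is closed under products and under composition with smooth functions.

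Consider a continuous family $L(\la)\in\mathcal V$. We assert that if $l\le k$ and the coefficients and right-hand sides of $L(\la)v=(f,g)$ belong to
$\mathcal C^m_l$, then $v\in\mathcal C^m_l$. For $m=0$ this is Lemma \ref{lin2}(iv). Let $m\ge1$, and assume the assertion for $m-1$ and all $l$.
Then $v\in\mathcal C^{m-1}_l$. By Lemma \ref{lin2}(iv), the difference quotients of $v$ in $\la$ converge in $U_{l-1}$ to the solution of
\[
L\,\pa_\la v=\pa_\la(f,g)-\big(\pa_\la A\,\pa_tv+\pa_\la B\,v,\ \pa_\la P\,v(\cdot,0)+\pa_\la Q\,v(\cdot,1)\big).
\]
The right-hand side is in $\mathcal C^{m-1}_{l-1}$. Hence so is $\pa_\la v$, and $v\in\mathcal C^m_l$.

By \eqref{secant},
\[
L[\la+\mu;\hat u(\la+\mu),\hat u(\la)]\big(\hat u(\la+\mu)-\hat u(\la)\big)=F(\la,\hat u(\la))-F(\la+\mu,\hat u(\la)).
\]
Divide by $\mu$ and use Lemma \ref{lin2}(iv). It follows that $\pa_\la\hat u$ exists in $U_{k-1}$ and that
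\[
L[\la;\hat u,\hat u]\,\pa_\la\hat u=-\pa_\la F(\la,\hat u).
\]
If $\hat u\in\mathcal C^m_k$ with $m<k$, then all data of this problem lie in $\mathcal C^m_{k-1}$. So $\pa_\la\hat u\in\mathcal C^m_{k-1}$ and
$\hat u\in\mathcal C^{m+1}_k$. Starting from Step 4 we reach $\hat u\in\mathcal C^k_k$. Finally, \eqref{sys} expresses each $x$-derivative through a
$t$-derivative. Induction on the number of $x$-derivatives gives $\hat u\in C^k(\Pi\times[-\eps,\eps])$. \qed

\subsection{Proofs of Theorems \ref{nec} and \ref{rigid}}

\begin{proof}[Proof of Theorem \ref{nec}]
The operators $L_\kappa$ are of class $k$. The hypotheses of Theorem \ref{main} imply (W$_0$), \dots, (W$_k$) by Lemma \ref{lin2}(i),(ii).
Conversely, (W$_0$) contains (ND).

Assume (W$_l$), with an open neighborhood of zero. Then the operators $M(L_\kappa)$ are invertible on $C^l(\T)$, with uniformly bounded inverses.
In view of \eqref{conj} and Lemmas \ref{lift} and \ref{tree}, it suffices to show that the family $\{G(L_\kappa^{(l)})\}$ is flexible.

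Let $\kappa$, $j$, $S$ and $t^*\notin S$ be given. Take a smooth function $\chi\ge0$ which is positive at a point of the $j$-th characteristic through $(t^*,1)$
and vanishes near the $j$-th characteristics through the points of $S\times\{1\}$. Replace $\kappa_j$ by $\kappa_j+s\chi$ with small $s>0$.
This changes neither $\sigma_i$ for $i\ne j$ nor $\sigma_j$ on $S$. By the comparison principle for ordinary differential equations, it does change $\sigma_j(t^*)$.
As $s\to0$, all coefficients of the shift operator converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Assume (a). This condition involves only the data at $\la=0$. In the proof of Theorem \ref{main} we now meet only operators $L$ with $A=A(x)$.
For them $L^{(l)}=L$ and all shifts are rotations. Restrict $\mathcal N_\rho$ and $\mathcal V$ to $t$-independent speeds, and use
Theorem \ref{shift}(ii) instead of Theorem \ref{shift}(i). Then the proof applies unchanged for every finite $k$.

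Take the branch obtained for $k=1$. At each of its points the linearization lies in $\mathcal V$. So it is injective, and its shift operator is stably
invertible under rotations. We may therefore apply the result at this point with any $k$. By local uniqueness, $\hat u$ is $C^\infty$-smooth.

Assume (b). Then $u_0$ is smooth. Keep $b$ and $h$ at their values for $\la=0$, and take $\A(x,0)+\la\sum_j\omega_j\mathcal P_j(x)$ with rationally
independent $\omega_j$. Put $u=u_0+sv$ and $\tilde u=u_0$ in \eqref{stab} and let $s\to0$. This gives $\|v\|_0\le C\|L_{\la\omega}v\|_0$ for
$v\in C^1(\Pi)$. Hence $\|z\|_0\le C\|M(L_{\la\omega})z\|_0$ for $z\in C^1(\T)$, and by density for $z\in C(\T)$. For $\la=0$ this yields (ND).

Next keep $\A$ and $b$ at their values for $\la=0$, and take the boundary function $h|_{\la=0}-\la g(t)$ with smooth $g$.
Differentiating the branch at $\la=0$ shows that $g$ is in the range of $M(L_0)$. This range is closed, so $M(L_0)$ is invertible.
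By \eqref{conj}, $G_0$ is Fredholm of index zero. Now Lemmas \ref{lin1}(i) and \ref{necT} give (T).
\end{proof}

\subsection{Failure of $C^\infty$ continuation}

In Theorem \ref{main} the number $\eps$ depends on $k$. This cannot be avoided. Consider, with $n=1$,
\begin{equation}\label{burgers}
\pa_xu+(2\pi+u)\pa_tu=0,\qquad u(t,0)=\tfrac12u(t,1)+g(t,\la),\qquad g(\cdot,0)=0 .
\end{equation}
For $u_0=0$ condition (ND) holds, and $G_lz=z-\frac12z$ satisfies (D) for all $l$.

\begin{prop}\label{counter}
There are a $C^\infty$ function $g$ and numbers $\la_l\to0$ such that the branch of \eqref{burgers} satisfies
$\hat u(\la_l)\notin C^l(\Pi)$ for all large odd $l$.
\end{prop}

\begin{proof}
Put $\mu_l:=2^{-1/(l+1)}$ and $\la_l:=\frac32-\mu_l-\frac1{2\mu_l}$. Let
\[
g(t,\la):=-\la\sin t+\sum_{l\ge3\text{ odd}}\eps_l\chi_l(\la)\sin^lt,
\]
where the smooth functions $\chi_l$ have disjoint supports in $(0,1)$ that shrink to zero, and $\chi_l(\la_l)=1$.
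This function is smooth if the $\eps_l$ are small enough. The problem is invariant under $u(t,x)\mapsto-u(4\pi x-t,x)$.
By uniqueness, $z:=\hat u(\cdot,0,\la)$ is odd for small $\la$, so $z(0)=0$. Since $u$ is constant along characteristics,
\[
z(t+z(t))=\tfrac12z(t)+g(t+z(t),\la).
\]
Differentiation at $t=0$ gives $\la=\frac32-\mu-\frac1{2\mu}$ for $\mu:=1+z'(0)$. As $\mu$ is close to $1$, we have $\mu=\mu_l$ for $\la=\la_l$ and large $l$.
If $z\in C^l(\T)$, further differentiation gives, for $2\le i\le l$,
\[
\Big(\mu^i-\frac1{2\mu}\Big)z^{(i)}(0)=\mu^i\pa_t^ig(0,\la)+\text{a polynomial in lower derivatives of $z$ and $g$ at }0 .
\]
For $\la=\la_l$, the equations with $i<l$ determine $z^{(i)}(0)$ independently of $\eps_l$. For $i=l$ the left-hand side vanishes, so this equation
holds for only one value of $\eps_l$. Choose each $\eps_l$ small and different from that value.
\end{proof}

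\section{Time-periodic solutions to quasilinear second-order equations}\label{s4}

\subsection{Setting and main result}

Let the functions $a>0$ and $b$ in \eqref{wave} be $C^\infty$-smooth and $2\pi$-periodic in $t$. Let $u_0\in C^2(\Pi)$ be a solution for $\la=0$.
Write the linearization at $u_0$ as
\begin{equation}\label{linwave}
\pa_t^2v-a_0^2\pa_x^2v+b_0v+b_1\pa_tv+b_2\pa_xv=0,\qquad v(t,0)=\pa_xv(t,1)=0 .
\end{equation}
Here $a_0\in C^1(\Pi)$ is the value of $a$ along $u_0$, and $b_0,b_1,b_2$ are continuous. Given $t$, let $\tau_\pm(\xi)$ solve
$\tau_\pm'=\pm1/a_0(\tau_\pm,\xi)$ with $\tau_+(0)=t$ and $\tau_-(1)=\tau_+(1)$. The return map $\Theta(t):=\tau_-(0)$ is a diffeomorphism of $\T$. Put
\[
\rho_l(t):=\sum_\pm\int_0^1\Big(\frac{b_1}{a_0}\mp\frac{b_2}{a_0^2}\Big)(\tau_\pm(\xi),\xi)\,d\xi+2l\log\Theta'(t).
\]
The nonresonance condition of order $l$ is
\begin{equation}\label{nrwave}
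\text{there is $N\ge1$ such that }\ \sum_{i=0}^{N-1}\rho_l(\Theta^i(t))\ne0\ \text{ for all }t .
\end{equation}

\begin{thm}\label{thmwave}
Let $k\ge1$. Suppose \eqref{nrwave} for $l=0,\dots,k$, and suppose that \eqref{linwave} has no weak solution $v\in C^1(\Pi)$ other than zero.
Then there are $\eps>0$ and a function $\hat u$ with $\hat u,\pa_t\hat u,\pa_x\hat u\in C^k(\Pi\times[-\eps,\eps])$ and $\hat u(0)=u_0$, such that
for $|\la|\le\eps$ the function $\hat u(\la)$ is the only solution to \eqref{wave} in a fixed $C^2$-neighborhood of $u_0$.

If $a=a(x,\la)$, it suffices to assume \eqref{nrwave} for $l=0$ and to exclude classical solutions to \eqref{linwave}. In this case $\hat u$ is $C^\infty$-smooth,
and uniqueness holds in a $C^1$-neighborhood.
\end{thm}

\begin{rem}
In \cite[Theorem 4.1]{KR} it is assumed that $a=a(x,\la)$ and that one of two functions $R_0$, $S_0$ has no zero. The function $S_0$ is a translate of $\rho_0$.
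The function $R_0$ consists of the same two integrals, taken from consecutive round trips. So either assumption implies \eqref{nrwave}.
The gain is strict. For $a_0=1$, $b_1=\gamma+\cos t$ and $b_2=0$, the assumption of \cite{KR} is $|\gamma|>\sin1$, whereas \eqref{nrwave} means $\gamma\ne0$.

If $\Theta$ has irrational rotation number, it has a unique invariant probability measure $\mu$, and ergodic averages converge uniformly.
Since $(\Theta^N)'$ takes the value $1$ for each $N$, we have $\int\log\Theta'\,d\mu=0$. All the conditions \eqref{nrwave} then reduce to
$\int\rho_0\,d\mu\ne0$.
\end{rem}

\subsection{Proof of Theorem \ref{thmwave}}

Consider the following problem for $(u,u_1,u_2)$:
\begin{gather*}
\pa_xu=u_2,\qquad\pa_xu_1=\pa_tu_2,\qquad\pa_xu_2=a^{-2}(\pa_tu_1+b),\\
u(t,0)=u_1(t,0)=u_2(t,1)=0,
\end{gather*}
where $a$ and $b$ are evaluated at $(t,x,\la,u,u_1,u_2)$. The first two equations and the conditions at $x=0$ imply $u_1=\pa_tu$.
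So its $C^1$ solutions correspond to the $C^2$ solutions to \eqref{wave}. In the same way, continuous solutions to its linearization give weak $C^1$ solutions to
\eqref{linwave}. Hence (ND) holds.

The problem has the form \eqref{sys}--\eqref{bc}. The eigenvalues of $A_0$ are $0$ and $\pm1/a_0$, with eigenvectors $(1,0,0)$ and $(0,a_0,\mp1)$.
We label them $0,+,-$. A direct computation gives
\[
\beta_{\pm\pm}=\frac12\Big(\pa_x\pm\frac1{a_0}\pa_t\Big)\log a_0\pm\frac{b_1}{2a_0}-\frac{b_2}{2a_0^2}.
\]
With $k_\pm:=c_\pm(0;\cdot,1)(\sigma_\pm')^l$, formula \eqref{Gl} reads
\[
G_lz=\big(z_0,\ a_0(\cdot,0)(z_++z_-),\ -k_+\,z_+\circ\sigma_++k_-\,z_-\circ\sigma_-\big).
\]
Moreover $\Theta=\sigma_-\circ\sigma_+^{-1}$, and
\[
\log\frac{k_+}{k_-}\big(\sigma_+^{-1}(t)\big)=\frac12\log\frac{a_0(t,0)}{a_0(\Theta(t),0)}-\frac12\rho_l(t).
\]
The matrix $\hat p$ is invertible exactly for $J=\{0,+\}$ and $J=\{0,-\}$. For these sets $H_J$ annihilates the component $0$ and interchanges the other two.
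For $J=\{0,+\}$ we have
\[
(H_J^2\phi)_+(\Theta(t))=\frac{k_+}{k_-}\big(\sigma_+^{-1}(t)\big)\,\phi_+(t).
\]
For $J=\{0,-\}$ the same holds with the roles of $+$ and $-$ exchanged, which inverts the weights and the shift. In products along orbits of $\Theta$, the terms with $a_0$ telescope.
Thus $G_l$ satisfies (D) if and only if the sums in \eqref{nrwave} tend uniformly to $+\infty$ or to $-\infty$ as $N\to\infty$.
Since $\T$ is compact and connected, this is equivalent to \eqref{nrwave}.

The theorem now follows from Theorems \ref{main} and \ref{rigid} and Remark \ref{compare}. The equivalence also shows that \eqref{nrwave} is necessary, in the
sense of Theorem \ref{nec}, for the first-order system above. \qed

\appendix
\section{Appendix}

Let $\chi\ge0$ be smooth, even, supported in $(-1,1)$ and of integral one. Put $\chi_\eta(s):=\eta^{-1}\chi(s/\eta)$, and let
$u^\eta:=\chi_\eta*u_0$ be the convolution in $t$. Then $u^\eta$ and $\pa_xu^\eta$ belong to all $U_l$.

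\begin{lem}\label{moll}
Let $u_0\in C^1(\Pi)$ and $F(0,u_0)=0$. Then, as $\eta\to0$,
\[
\|u^\eta-u_0\|_{C^1}\to0,\quad\eta\|\pa_t^2u^\eta\|_0\to0,\quad\|F(0,u^\eta)\|_0=O(\eta),\quad\|\pa_tF(0,u^\eta)\|_0\to0 .
\]
\end{lem}

\begin{proof}
We suppress $x$. The first claim is standard. The second follows from
\[
\pa_t^2u^\eta(t)=\int\chi_\eta'(s)\big(\pa_tu_0(t-s)-\pa_tu_0(t)\big)\,ds .
\]
Since $\chi$ is even, $\|u^\eta-u_0\|_0=o(\eta)$. Hence $A^\eta:=\A(\cdot,0,u^\eta)$ satisfies $A^\eta=A_0+o(\eta)$ and $\pa_tA^\eta\to\pa_tA_0$ uniformly.
The boundary component of $F(0,u^\eta)$ is $O(\eta)$ in $\|\cdot\|_0$ and $o(1)$ in $\|\cdot\|_1$. The same is true for
$b(\cdot,0,u^\eta)-\chi_\eta*b(\cdot,0,u_0)$. After subtracting the mollified equation for $u_0$, it remains to estimate
\[
\mathcal E(t):=\int\chi_\eta(t-s)\big(A^\eta(t)-A_0(s)\big)\pa_tu_0(s)\,ds .
\]
Clearly $\mathcal E=O(\eta)$. Further,
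\[
\pa_t\mathcal E(t)=\pa_tA^\eta(t)\,\pa_tu^\eta(t)+\int\chi_\eta'(s)\big(A^\eta(t)-A_0(t-s)\big)\pa_tu_0(t-s)\,ds .
\]
For $|s|\le\eta$ we have $A^\eta(t)-A_0(t-s)=s\,\pa_tA_0(t)+o(\eta)$ uniformly. Also $\int|\chi_\eta'|\,ds=O(1/\eta)$ and $\int s\chi_\eta'(s)\,ds=-1$.
So the two terms converge uniformly to $\pa_tA_0\,\pa_tu_0$ and $-\pa_tA_0\,\pa_tu_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. Antonevich and A. Lebedev, \emph{Functional Differential Equations I: $C^*$-Theory}, Longman, 1994.

\bibitem{BFP} L. Baratchart, S. Fueyo and J.-B. Pomet, Exponential stability of linear periodic difference-delay equations, arXiv:2201.12066.

\bibitem{BP} S. Bochner and R. S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings,
\emph{Ann. of Math.} 43 (1942), 409--418.

\bibitem{CMS} Y. Chitour, G. Mazanti and M. Sigalotti, Stability of non-autonomous difference equations with applications to transport and wave
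propagation on networks, arXiv:1504.01116.

\bibitem{CN} J.-M. Coron and H.-M. Nguyen, Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an
approach via time-delay systems, \emph{SIAM J. Math. Anal.} 47 (2015), 2220--2240.

\bibitem{FQY} X. Fang, P. Qu and H. Yu, Temporal periodic solutions to nonhomogeneous quasilinear hyperbolic equations driven by time-periodic
boundary conditions, arXiv:2306.09653.

\bibitem{Fr} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{Gh} \'E. Ghys, Groups acting on the circle, \emph{Enseign. Math.} 47 (2001), 329--407.

\bibitem{HV} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

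\bibitem{KK} I. Kmit and R. Klyuchnyk, Fredholm solvability of time-periodic boundary value hyperbolic problems, arXiv:1604.04401.

\bibitem{KR} I. Kmit and L. Recke, Solution regularity and smooth dependence for abstract equations and applications to hyperbolic PDEs,
\emph{J. Differential Equations} 259 (2015), 6287--6337; arXiv:1411.5562.

\bibitem{KR26} I. Kmit and L. Recke, Higher regularity of time-periodic solutions to nonautonomous hyperbolic problems: away from resonances,
arXiv:2608.30658.

\bibitem{KRT} I. Kmit, L. Recke and V. Tkachenko, Bounded and almost periodic solvability of nonautonomous quasilinear hyperbolic systems,
arXiv:1912.11934.

\bibitem{KT} I. Kmit and V. Tkachenko, Lyapunov function and smooth periodic solutions to quasilinear 1D hyperbolic systems, arXiv:2407.08605.

\bibitem{Li} T.-T. Li, \emph{Global Classical Solutions for Quasilinear Hyperbolic Systems}, Masson and Wiley, 1994.

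\bibitem{NRL} A. F. Neves, H. S. Ribeiro and O. Lopes, On the spectrum of evolution operators generated by hyperbolic systems,
\emph{J. Funct. Anal.} 67 (1986), 320--344.

\end{thebibliography}

\end{document}
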